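\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\N{\mathbb N}
\def\rr{\tilde r}
\def\sr{\hat r}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\newcommand{\subs}{\subseteq}
\newcommand{\setm}{\setminus}

\begin{document}

\title{Online size Ramsey numbers for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online Ramsey game Builder selects edges of $K_\N$ one at a time and Painter immediately makes each of them red or blue. The online size Ramsey number $\rr(H)$ is the number of rounds Builder needs to force a monochromatic copy of $H$. Grytczuk, Kierstead and Pra\l at showed that $\rr(H)\ge\tau\Delta/2$, where $\tau$ is the vertex cover number and $\Delta$ is the maximum degree of $H$. We prove that $\rr(F)=O(\tau\Delta\log^4(2\tau))$ for every forest $F$. This determines the online size Ramsey numbers of all trees up to a polylogarithmic factor. Our strategy forces all forests with given $\tau$ and $\Delta$ at once, and for this task a power of the logarithm is necessary. We also show that the result does not extend to outerplanar graphs, for which Builder may need $\Omega((\tau\Delta)^{7/6})$ rounds.
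\end{abstract}

\section{Introduction}

The online Ramsey game for graphs $G$ and $H$ is played by Builder and Painter on the infinite complete graph $K_\N$. A round consists of Builder selecting an uncoloured edge and Painter making it red or blue. The \emph{online size Ramsey number} $\rr(G,H)$ is the least number of rounds within which Builder can force a red $G$ or a blue $H$, and we put $\rr(H)=\rr(H,H)$. If Builder has to select all his edges before seeing any colour, we obtain the size Ramsey number $\sr(H)$, so $\rr(H)\le\sr(H)$. Target graphs have no isolated vertices and $\log$ is the binary logarithm.

In this paper the targets are trees and forests. For paths the order of magnitude is known and the effort has gone into the constants. Beck \cite{beck1} proved that $\sr(P_n)$ is linear, and Grytczuk, Kierstead and Pra\l at \cite{gkp} proved that $\rr(P_n)\le4n-7$. Bednarska-Bzd\c ega \cite{bb} showed that $\rr(P_k,P_n)\le5n/3+12k$. Her bound is asymptotically tight for $9\le k=o(n)$, by the results of Mond and Portier \cite{mp} and of Adamska and Adamski \cite{aa}.

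For general trees the offline problem is solved up to a constant factor. If the two classes of a tree $T$ have $n_1$ and $n_2$ vertices and maximum degrees $\Delta_1$ and $\Delta_2$, let $\beta(T)=n_1\Delta_1+n_2\Delta_2$. Beck \cite{beck2} proved that $\beta(T)$ determines $\sr(T)$ up to a factor $O(\log^{12}(n_1+n_2))$. Haxell and Kohayakawa \cite{hk} reduced this factor, and Dellamonica \cite{del} showed that $\sr(T)=\Theta(\beta(T))$. Much less is known about the game. Let $\tau(H)$ be the vertex cover number of $H$ and $\Delta(H)$ its maximum degree. By using red whenever this keeps all red degrees below $\Delta(H)$, Painter obtains the following bound.

\begin{theorem}[\cite{gkp}]\label{lower}
For every graph $H$
$$\rr(H)\ge\tfrac12\tau(H)(\Delta(H)-1)+e(H)\ge\tfrac12\tau(H)\Delta(H).$$
\end{theorem}

Bla\v zej, Dvo\v r\'ak and Valla \cite{bdv} proved that this is the right order for two families: spiders with legs of equal length, and caterpillars with the same number of leaves at every vertex of the spine. The second family shows that $\rr(T)/\sr(T)$ can tend to zero. To our knowledge, the best upper bound for all trees has been the offline one, $O(\beta(T))$, which may exceed the lower bound by a factor polynomial in the size of $T$.

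We prove that Theorem \ref{lower} is tight up to a polylogarithmic factor for every forest. Let $\cF(t,\Delta)$ be the family of forests with vertex cover number at most $t$ and maximum degree at most $\Delta$. Denote by $\rr_u(t,\Delta)$ the least number of rounds within which Builder can force a monochromatic graph containing \emph{every} member of $\cF(t,\Delta)$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that $\rr_u(t,\Delta)\le Ct\Delta\log^4(2t)$ for all $t,\Delta\ge1$. In particular, for every forest $F$
$$\tfrac12\tau(F)\Delta(F)\le\rr(F)\le C\,\tau(F)\Delta(F)\log^4\big(2\tau(F)\big).$$
\end{theorem}

This is the online counterpart of Beck's theorem on trees, with $\tau\Delta$ in place of $\beta$. For example, let $T$ be any $n$-vertex tree, other than a star, in which all non-leaves have degree $\Delta$. Then $\sr(T)=\Theta(\Delta n)$, whereas $\tau(T)\Delta\le2n$ and so $\rr(T)=O(n\log^4n)$. We prove Theorem \ref{main} in Section \ref{secmain}.

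We do not know whether $\rr(F)=\Theta(\tau(F)\Delta(F))$ for every single forest. It is true when large degrees are due to leaves only, for instance for all caterpillars. The short proof, given in Section \ref{secinner}, also serves as an introduction to the main one.

\begin{theorem}\label{inner}
Let $F$ be a forest in which every vertex has at most $d$ neighbours that are not leaves, where $d\ge2$. Then $\rr(F)=O(d\,\tau(F)\Delta(F))$.
\end{theorem}

Our last result shows two limits of Theorem \ref{main}. The bound on $\rr_u$ needs a logarithmic factor, and the bound on $\rr(F)$ fails by a polynomial factor already for graphs whose blocks are edges and triangles.

\begin{theorem}\label{limits}
There is a constant $c>0$ such that the following holds.
\begin{enumerate}[(i)]
\item $\rr_u(t,t)\ge ct^2\sqrt{\log t}$ for all large $t$.
\item For infinitely many $n$ there is an outerplanar graph $H$ on $n$ vertices with $\tau(H)\Delta(H)\le2n$ and $\rr(H)\ge cn^{7/6}$.
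\end{enumerate}
\end{theorem}

Both parts follow from one strategy of Painter, described in Section \ref{seclimits}.

\section{Preliminaries}

All implicit constants are absolute. Let $\cT(k,d)$ be the family of trees with at most $k$ vertices and maximum degree at most $d$. For a tree $S$, let $S^\Delta$ be obtained by attaching $\Delta$ new leaves to every vertex of $S$.

\begin{lemma}\label{skeleton}
Let $F\in\cF(t,\Delta)$, and suppose that every vertex of $F$ has at most $d$ neighbours that are not leaves, where $d\ge2$. Then $F\subs S^\Delta$ for some $S\in\cT(2t,d)$.
\end{lemma}

\begin{proof}
Let $V$ consist of all non-leaves of $F$ and one end of every isolated edge. Fix a vertex cover of size at most $t$. If $x$ non-leaves lie outside the cover, then together with the cover they span at least $2x$ edges of the forest, so $x<t$. Hence $|V|\le2t$. All other vertices are leaves attached to $V$. We turn $F[V]$ into a tree $S$ by repeatedly joining two vertices of degree at most one from different components.
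\end{proof}

We use a theorem of Haxell \cite{hax} in the following form (see also \cite{bcps}). Here $\partial X$ is the set of vertices outside $X$ with a neighbour in $X$.

\begin{theorem}[\cite{hax}]\label{haxell}
Let $k,d,m\ge1$. Suppose that in a non-empty graph $H$ we have $|\partial X|\ge d|X|+1$ whenever $1\le|X|\le m$, and $|\partial X|\ge d|X|+k$ whenever $m<|X|\le2m$. Then $H$ contains every tree from $\cT(k,d)$.
\end{theorem}

The next lemma is standard (compare \cite{hk}). We include the proof because we need the bound on the number of vertices.

\begin{lemma}\label{offline}
For $1\le d\le k$ there is a graph with $1000k$ vertices and $O(kd)$ edges such that, in every red-blue colouring of its edges, one colour contains all trees from $\cT(k,d)$.
\end{lemma}

\begin{proof}
Take the random graph $G(1000k,d/k)$. By Chebyshev's inequality, with probability at least $1/2$ it has between $4\cdot10^5kd$ and $6\cdot10^5kd$ edges. Let $1\le x\le4k/d$ and $u=dx/k\le4$. There are at most $(2000/u)^{3dx}$ pairs of vertex sets $X\subs Y$ with $|X|=x$ and $|Y|=3dx$. For each pair, the probability that at least $100dx$ edges inside $Y$ meet $X$ is at most $(3eu/100)^{100dx}\le(u/12)^{100dx}$. Since
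$$(2000/u)^3(u/12)^{100}\le167^3\cdot3^{-97}<1/10,$$
there is a graph with the above number of edges and with no such pair for any $x$.

In every colouring of this graph, the more frequent colour contains a subgraph $H$ of minimum degree at least $200d$. Every set $X\subs V(H)$ meets at least $100d|X|$ edges of $H$. So if $|X|\le4k/d$, then $|\partial X|\ge2d|X|$ in $H$. Theorem \ref{haxell} applies with $m=\lceil k/d\rceil$.
\end{proof}

Fix $\Delta$. A vertex of the board is \emph{free} if Builder has not yet used or reserved it. His strategies will consist of two operations.

\smallskip\noindent\textbf{Opening.} Builder \emph{opens} a vertex $v$ by joining it to $2\Delta-1$ free vertices. At least $\Delta$ of these edges get the same colour, which we call the \emph{colour of $v$}. The new neighbours of $v$ are never used again.

\smallskip\noindent\textbf{Trial.} Let $A$ be a set of opened vertices, possibly empty. In a \emph{trial for $A$} Builder takes a free vertex $x$ and joins it to every vertex of $A$. If every edge $xv$ gets the colour of $v$, then $x$ is \emph{accepted} and reserved. Otherwise $x$ is \emph{rejected}. In this case Builder \emph{assigns} $x$ to one vertex $v\in A$ whose colour differs from that of $xv$, and never uses $x$ again.

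\smallskip
Only accepted vertices will be opened. An opened vertex becomes \emph{mixed} when $\Delta$ vertices have been assigned to it, and afterwards it takes part in no trials. Mixed vertices correspond to the colourful stars collected by Builder in the strategy for caterpillars in \cite{bdv}.

\begin{proposition}\label{basic}
Suppose that Builder has played only openings and trials.
\begin{enumerate}[(i)]
\item\label{leaves} If a copy of a tree $S$ has colour $c$, and each of its vertices is mixed or is opened and has colour $c$, then there is a copy of $S^\Delta$ of colour $c$.
\item\label{rejected} The number of rejected vertices is at most $\Delta$ times the number of opened vertices.
\item\label{finish} If $d\le k$ and there are $1000k$ mixed vertices, then in $O(kd)$ further rounds Builder can force a monochromatic graph containing $S^\Delta$ for all $S\in\cT(k,d)$.
\end{enumerate}
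\end{proposition}

\begin{proof}
An opened vertex $v$ has $\Delta$ neighbours in its own colour from the opening. If $v$ is mixed, the vertices assigned to it are $\Delta$ neighbours in the other colour. All these sets are pairwise disjoint and contain no opened vertices, which gives (\ref{leaves}). Part (\ref{rejected}) holds because at most $\Delta$ vertices are assigned to any vertex. For (\ref{finish}), Builder places the graph from Lemma \ref{offline} on the mixed vertices and selects those of its edges which are still uncoloured.
\end{proof}

\section{Proof of Theorem \ref{inner}}\label{secinner}

Let $k=2\tau(F)$ and $\Delta=\Delta(F)$. By Lemma \ref{skeleton} it suffices to force $S^\Delta$ for a given $S\in\cT(k,d)$, and we may assume that $d\le k$.

For each colour $c$ Builder maintains an embedding $\varphi_c$ of an induced subgraph of $S$ into the graph of colour $c$. Its image consists of opened vertices of colour $c$ which are not mixed. Initially both embeddings are empty.

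In a single step Builder chooses, for each $c$, a vertex $s_c$ of $S$ outside the domain of $\varphi_c$. Let $A_c$ be the set of images under $\varphi_c$ of the neighbours of $s_c$. He makes a trial for $A_{\rm red}\cup A_{\rm blue}$. If the new vertex $x$ is accepted, he opens it and puts $\varphi_c(s_c)=x$, where $c$ is the colour of $x$. If $x$ is rejected and some vertex becomes mixed, he removes that vertex from its embedding.

Builder stops when one embedding covers $S$ or there are $1000k$ mixed vertices. In both cases Proposition \ref{basic} lets him finish the game in $O(kd)$ further rounds. Every opening adds a vertex to an embedding and every mixed vertex removes one, so at most $1002k$ vertices are opened. Hence there are $O(k\Delta)$ trials, by Proposition \ref{basic}(\ref{rejected}). A trial takes at most $2d$ rounds and an opening fewer than $2\Delta$, so the game lasts $O(dk\Delta)$ rounds.\qed

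\section{Tools for studying the forest game}\label{sectools}

The above strategy is slow for large $d$, because a trial may involve $d$ vertices. We will instead grow the tree from its root, in $O(\log k)$ layers of $\Theta(k)$ vertices, using trials of size $O(\log^3k)$.

In this section and the next one, $k=2^\ell$ with $\ell\ge20$, the number $d\le k$ is a power of two, and $g=\log d+4$. The first lemma uses centroids to fold an arbitrary tree onto a shallow one.

\begin{lemma}\label{fold}
For every $S\in\cT(k,d)$ there is a partition of $V(S)$ into non-empty bags of size at most $6$, indexed by the nodes of a rooted tree $U$, such that every edge of $S$ joins the bag of a node to the bag of its parent. Moreover, $U$ has at most $2\ell+2$ levels and every node has at most $6d$ children.
\end{lemma}

\begin{proof}
We prove the following by induction on $j\ge1$. Let $T$ be a subtree of $S$ with fewer than $2^j$ vertices, and let $A$ be a set of between one and four vertices from the same class of the bipartition of $T$. Then $T$ has a partition as required, with at most $2j$ levels and with $A$ contained in the root bag. The lemma is the case $T=S$, $j=\ell+1$.

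Choose a vertex $z$ such that every component of $T-z$ has at most half of the vertices of $T$. Choose also $z'$ such that every component of $T-z'$ contains at most two vertices of $A$. Put $P=A\cup\{z,z'\}$. The root bag $X$ consists of the vertices of $P$ in the class of $A$.

For every component $T'$ of $T-X$ we create a child of the root. Its bag $X'$ consists of the vertices of $T'$ which belong to $P$ or have a neighbour in $X$. They all lie in the other class, so both $X$ and $X'$ are independent. A vertex of $X$ has at most one neighbour in $T'$, and hence $|X'|\le|X|+|P\setm X|\le6$.

Let $T''$ be a component of $T'-X'$, and let $A''$ be the set of its vertices with a neighbour in $X'$. Then $A''$ lies in one class and $T''$ has no neighbours in $X$. Also $T''$ avoids $P$, so it has fewer than $2^{j-1}$ vertices. We claim that $|A''|\le4$. Every component of $T-V(T'')$ is joined to $T''$ by exactly one edge. The end of this edge in the component belongs to $X'$, so it is in $P$ or has a neighbour in $X\subs P$. Thus every component meets $P$. At most two components contain $z$ or $z'$. The others meet $A$ and lie, together with $T''$, in one component of $T-z'$, so there are at most two of them. This proves the claim.

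We apply the induction hypothesis to every pair $T'',A''$ (there are none if $j=1$) and make the resulting root a child of the node with bag $X'$. Deleting a bag from a subtree of $S$ leaves at most $6d$ components, which bounds the number of children.
\end{proof}

Next we group the nodes of $U$ according to the sizes of their subtrees, in the spirit of the universal graphs of Chung and Graham \cite{cg}.

\begin{lemma}\label{rank}
Let $U$ be a rooted tree with at most $k$ nodes, each having at most $6d$ children. One can give every node $u$ a rank $\rho(u)\in\{0,\ldots,\ell\}$, with rank $0$ for the root, so that the following holds.
\begin{enumerate}[(i)]
\item\label{step} If $v$ is a child of $u$, then $\rho(u)\le\rho(v)\le\rho(u)+g$.
\item\label{demand} A node of rank $a$ has at most $4\cdot2^{b-a}$ children of rank $b$.
\item\label{level} The sum of $2^{-\rho(u)}$ over any level of $U$ is at most $4$.
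\end{enumerate}
\end{lemma}

\begin{proof}
Let $s(v)$ be the number of nodes in the subtree rooted at $v$. For a child $v$ of $u$ put
$$\rho(v)=\min\big\{\rho(u)+g,\ \lfloor\log(k/s(v))\rfloor\big\}.$$
Every node satisfies $\rho(u)\le\lfloor\log(k/s(u))\rfloor\le\ell$, and (\ref{step}) follows. Write $w(u)=2^{-\rho(u)}$. Then $s(u)/k\le w(u)$ and $w(v)\le w(u)/(16d)+2s(v)/k$. Therefore the sum of $w(v)$ over the children of $u$ is at most
$$\tfrac38w(u)+2s(u)/k\le4w(u),$$
which gives (\ref{demand}). The left-hand side also shows that a level of total weight $\sigma$ is followed by a level of total weight at most $3\sigma/8+2$. This implies (\ref{level}).
\end{proof}

Let $\lambda$ be the power of two with $16\ell\le\lambda<32\ell$, and put
$$N=2^{13}k,\qquad B=2^g\lambda=16d\lambda,\qquad R_a=2^{a+7}\quad(0\le a\le\ell).$$
The elements of $[N]=\{0,1,\ldots,N-1\}$ are called \emph{positions}. A \emph{dyadic interval} is a subset of $[N]$ of the form $\{i2^j,\ldots,(i+1)2^j-1\}$. A set $W\subs[N]$ is \emph{thick} if $|W|\ge N/8$ and $|W\cap I|\ge|I|/\lambda$ for every dyadic interval $I$ meeting $W$.

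\begin{lemma}\label{thick}
Every set of at least $N/4$ positions has a thick subset.
\end{lemma}

\begin{proof}
As long as some dyadic interval $I$ contains at least one but fewer than $|I|/\lambda$ of the remaining positions, delete them. No interval is used twice. The lengths of all dyadic intervals add up to $N(\ell+14)\le\lambda N/8$, so at most $N/8$ positions are deleted.
\end{proof}

The \emph{anchor} of a position $y$ is $\alpha(y)=\lfloor y/B\rfloor$. The last lemma provides the pattern by which consecutive layers will be joined.

\begin{lemma}\label{pattern}
There are sets of integers $\Gamma(y)$, $y\in[N]$, each of size $O(\ell^3)$, with the following property. Let $0\le b\le\ell$, and let $Z,X_0,\ldots,X_b\subs[N]$ satisfy
$$|Z|=2^b,\qquad\sum_{a=0}^b2^{-a}|X_a|\ge\frac1\ell,$$
and $|i-\alpha(y)|<2R_a$ for all $a\le b$, $i\in X_a$ and $y\in Z$. Then $\Gamma(y)$ meets $X_0\cup\dots\cup X_b$ for some $y\in Z$.
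\end{lemma}

\begin{proof}
Let $q=\lceil2^{11}\ell\ln N\rceil=O(\ell^2)$. For every $y$ and every $a\in\{0,\ldots,\ell\}$, put into $\Gamma(y)$ the results of $q$ independent uniform choices from the integers $i$ with $|i-\alpha(y)|<2R_a$. There are fewer than $2^{a+9}$ such integers. So the property fails for given $Z,X_0,\ldots,X_b$ with probability at most
$$\prod_{a=0}^b\big(1-2^{-a-9}|X_a|\big)^{q2^b}\le\exp\Big(-\frac{q2^b}{2^9\ell}\Big)\le N^{-4\cdot2^b}.$$
Every pair $(a,i)$ with $i\in X_a$ contributes at least $2^{-b}$ to the sum in the hypothesis. Hence it suffices to consider systems with at most $2^b$ such pairs. For a given $b$ there are at most $((\ell+1)N)^{2^b}N^{2^b}\le N^{3\cdot2^b}$ of them, including the choice of $Z$. Since $\sum_bN^{-2^b}<1$, the required sets exist.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We may assume that $\Delta\ge2$. Let $k=2^\ell$ be the least power of two with $k\ge\max\{2t,2^{20}\}$, and let $d$ be the least power of two with $d\ge\min\{\Delta,k\}$. By Lemma \ref{skeleton}, it is sufficient to force, in $O(k\Delta\ell^4)$ rounds, a monochromatic graph containing $S^\Delta$ for every $S\in\cT(k,d)$.

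A \emph{hub} of colour $c$ is a set of six opened vertices of colour $c$. It is \emph{spoiled} if one of them is mixed. Two hubs of colour $c$ are \emph{linked} if all $36$ edges between them have colour $c$. For each colour Builder constructs a sequence of \emph{layers}, numbered from $0$. A layer is a family of at least $3N/8$ hubs of that colour, labelled by distinct positions. All hubs in all layers will be pairwise disjoint.

The game is divided into \emph{attempts}, each consisting of the three stages below. If the number of mixed vertices ever reaches $1000k$, Builder abandons the current attempt and finishes the game by Proposition \ref{basic}(\ref{finish}). Otherwise he stops as soon as one colour has $2\ell+2$ layers.

\smallskip\noindent\textbf{Stage 1.}
Builder prepares a \emph{list} for each colour $c$. If $c$ has no layers, its list is empty. Otherwise he considers its last layer. Fewer than $1000k<N/8$ hubs are spoiled, so this layer has at least $N/4$ unspoiled hubs. By Lemma \ref{thick} their positions contain a thick set. The list consists of the hubs $h^c_0,h^c_1,\ldots$ at the positions of this set, in increasing order of position. We call $j$ the \emph{index} of $h^c_j$.

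\smallskip\noindent\textbf{Stage 2.}
Builder goes through all positions $y\in[N]$. For a given $y$ he makes trials until eleven vertices have been accepted. Each trial is for the set of all currently non-mixed vertices in the hubs $h^c_j$ with $j\in\Gamma(y)$, taken from both lists. Integers $j$ which are not indices in a list are ignored.

If more than $N/(256B)$ vertices became mixed during this stage, the attempt \emph{fails}. Builder then discards the vertices accepted in it and begins a new attempt. Otherwise the attempt is \emph{successful} and he proceeds.

\smallskip\noindent\textbf{Stage 3.}
Builder opens the $11N$ accepted vertices. At every position six of the eleven have the same colour, and he forms a hub from them. Let $c$ be a colour of at least $N/2$ of these hubs. Let $Q$ be the set of indices $j$ such that $h^c_j$ became spoiled in Stage 2. An integer $i$ is \emph{bad} if for some $a\in\{0,\ldots,\ell\}$
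\begin{equation}\label{bad}
\big|\{j\in Q:|j-i|<R_a\}\big|>2^{a+4}.
\end{equation}
The next layer of colour $c$ consists of the new hubs of colour $c$ at those positions $y$ for which $\alpha(y)$ is not bad.

\medskip
Let us check that this layer is large enough. By \eqref{bad}, every bad integer lies in an interval $I$ of integers with $|I|<16|I\cap Q|$. In a minimal family of such intervals covering all bad integers, no point is covered more than twice. Hence there are at most $32|Q|$ bad integers. They are the anchors of at most $32B|Q|\le N/8$ positions, so at least $3N/8$ hubs remain.

A listed hub with index outside $Q$ had no mixed vertex at any time in Stage 2. Therefore
\begin{equation}\label{linked}
\begin{gathered}
\text{the hub of the new layer at position $y$ is linked to}\\
\text{every listed hub $h^c_j$ with $j\in\Gamma(y)\setm Q$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{time}
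Builder stops after $O(k\Delta\ell^4)$ rounds.
\end{lemma}

\begin{proof}
Every successful attempt adds a layer, so there are at most $4\ell+3$ of them. Thus $O(k\ell)$ vertices are opened, which takes $O(k\Delta\ell)$ rounds. By Proposition \ref{basic}(\ref{rejected}), $O(k\Delta\ell)$ vertices are rejected in the whole game.

The number of failed attempts is at most $1000k\cdot256B/N<32B=O(d\ell)$. At most $11N$ vertices are accepted in one attempt, so $O(kd\ell)=O(k\Delta\ell)$ are accepted in total. Altogether there are $O(k\Delta\ell)$ trials, each of at most $12\max_y|\Gamma(y)|=O(\ell^3)$ rounds. The possible use of Proposition \ref{basic}(\ref{finish}) adds $O(kd)$ rounds.
\end{proof}

It remains to consider the case when some colour $c$ has $2\ell+2$ layers. From now on all hubs and layers have colour $c$. Take any $S\in\cT(k,d)$, let $U$ be given by Lemma \ref{fold}, and rank its nodes by Lemma \ref{rank}. Note that the strategy did not depend on $S$.

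An \emph{$r$-embedding} is an injective map which, for every $p\le r$, sends the nodes of $U$ at depth $p$ to hubs of layer $p$, and which sends adjacent nodes to linked hubs. A \emph{port} in layer $r$ is a sequence $(C_0,\ldots,C_\ell)$ of disjoint sets of hubs of this layer, with $|C_a|=2^{a+6}$, which has the following property. For every choice of subsets $G_a\subs C_a$ with $|G_a|\ge2^{a+5}$, there is an $r$-embedding sending each node $u$ at depth $r$ into $G_{\rho(u)}$.

Builder cannot know which part of a layer will survive the later moves of Painter. For this reason we show that there are ports everywhere.

\begin{lemma}\label{port}
Let $W$ be a thick set of positions of hubs of layer $r$, and let $f_0,f_1,\ldots$ be these hubs in increasing order of position. For every $0\le i<|W|$ there is a port $(C_0,\ldots,C_\ell)$ in layer $r$ with $C_b\subs\{f_j:|j-i|<R_b\}$ for all $b$.
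\end{lemma}

\begin{proof}
Let $y$ be the position of $f_i$. The dyadic interval of length $\min\{\lambda R_b,N\}$ containing $y$ has at least $R_b$ elements of $W$, because $W$ is thick and $N/8\ge R_\ell$. The corresponding hubs are consecutive in the sequence $f_0,f_1,\ldots$ and include $f_i$. So at least $R_b=2^{b+7}$ of them are hubs $f_j$ with $|j-i|<R_b$. For $b=0,1,\ldots,\ell$ in turn, let $C_b$ consist of $2^{b+6}$ of these hubs which are not in $C_0\cup\dots\cup C_{b-1}$. This is possible since the union has fewer than $2^{b+6}$ elements. By construction,
\begin{equation}\label{near}
|y'-y|<\lambda R_b\quad\text{for every position $y'$ of a hub in $C_b$.}
\end{equation}

We prove by induction on $r$ that $(C_0,\ldots,C_\ell)$ is a port. Fix subsets $G_b\subs C_b$ with $|G_b|\ge2^{b+5}$. If $r=0$, we send the root to any hub of $G_0$.

Let $r\ge1$. Consider the attempt in which layer $r$ was created, with its list $h_0,h_1,\ldots$ of hubs of layer $r-1$ and its set $Q$. The anchor $\alpha(y)$ is smaller than $N/8$, so it is an index in this list. By the induction hypothesis there is a port $(C'_0,\ldots,C'_\ell)$ in layer $r-1$ with
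\begin{equation}\label{parent}
C'_a\subs\{h_j:|j-\alpha(y)|<R_a\}.
\end{equation}
Let $C''_a$ be the set of hubs of $C'_a$ with indices outside $Q$. Since $f_i$ belongs to layer $r$, the integer $\alpha(y)$ is not bad. Hence $|C''_a|\ge2^{a+6}-2^{a+4}=48\cdot2^a$. Give every hub of $C''_a$ the weight $2^{-a}$, and write $\mu(X)$ for the total weight of a set $X$ of such hubs.

Fix $b$, and let $D_b$ be the union of the sets $C''_a$ with $\max\{0,b-g\}\le a\le b$. For $X\subs D_b$, let $L_b(X)$ be the set of hubs of $G_b$ linked to some hub of $X$. We claim that
\begin{equation}\label{large}
\mu(X)\ge1/\ell\quad\text{implies}\quad|L_b(X)|>31\cdot2^b.
\end{equation}
Indeed, for $a\ge b-g$ we have $\lambda R_b\le BR_a$. So by \eqref{near}, every position $y'$ of a hub in $G_b$ satisfies $|\alpha(y')-\alpha(y)|\le R_a$. Together with \eqref{parent} this gives $|j-\alpha(y')|<2R_a$ for all $h_j\in C''_a$. Let $X_a$ be the set of indices of the hubs in $X\cap C''_a$. Lemma \ref{pattern} and \eqref{linked} show that among any $2^b$ hubs of $G_b$ one is linked to a hub of $X$. As $|G_b|\ge32\cdot2^b$, the claim follows.

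We now remove a maximal non-expanding set, as is usual in tree embedding arguments going back to \cite{fp}. Let $E_b$ be an inclusion-maximal subset of $D_b$, possibly empty, such that
$$\mu(E_b)\le5\qquad\text{and}\qquad|L_b(E_b)|\le4\cdot2^b\mu(E_b).$$
Then $|L_b(E_b)|\le20\cdot2^b$, so $\mu(E_b)<1/\ell$ by \eqref{large}. It follows that
\begin{equation}\label{hall}
|L_b(X)|\ge4\cdot2^b\mu(X)\quad\text{for all $X\subs D_b\setm E_b$ with $\mu(X)\le4$,}
\end{equation}
since a set violating this could be added to $E_b$.

Put $G'_a=C''_a\setm(E_0\cup\dots\cup E_\ell)$. Each $E_b$ contains fewer than $2^a/\ell$ hubs of $C''_a$, so $|G'_a|\ge46\cdot2^a>2^{a+5}$. By the definition of a port, there is an $(r-1)$-embedding sending each node $u$ at depth $r-1$ into $G'_{\rho(u)}$.

We extend it to the nodes at depth $r$, one rank at a time. Let $Y$ be any set of nodes of rank $b$ at depth $r$, and let $X$ be the set of images of their parents. The three parts of Lemma \ref{rank} give, respectively,
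$$X\subs D_b\setm E_b,\qquad|Y|\le4\cdot2^b\mu(X),\qquad\mu(X)\le4.$$
Thus $|L_b(X)|\ge|Y|$ by \eqref{hall}. By Hall's theorem, the nodes of rank $b$ at depth $r$ can be sent to distinct hubs of $G_b$, each linked to the image of its parent. The sets $G_b$ are disjoint, so we obtain the required $r$-embedding.
\end{proof}

By Lemmata \ref{thick} and \ref{port}, layer $2\ell+1$ has a port. Hence there is a $(2\ell+1)$-embedding, and it is defined on the whole of $U$. Mapping every bag injectively into the hub of its node, we get a copy of $S$ of colour $c$ on opened vertices of colour $c$. By Proposition \ref{basic}(\ref{leaves}) it extends to a copy of $S^\Delta$. This holds for every $S\in\cT(k,d)$, so Lemma \ref{time} gives the bound on $\rr_u(t,\Delta)$. The lower bound on $\rr(F)$ is Theorem \ref{lower}.\qed

\section{Proof of Theorem \ref{limits}}\label{seclimits}

Let $k$ be a large even integer and let $m$ be an integer with $1\le m\le k^{1/3}/16$. We describe a strategy of Painter for a game of at most $mk^2$ rounds.

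At any moment a vertex is \emph{small} if its degree in the graph of selected edges is less than $16m$. It is \emph{large} if the degree is at least $k/2$, and \emph{huge} if it is at least $4mk$. Painter orients every blue edge from a \emph{parent} to a \emph{child}. A vertex is \emph{hot} if it has at least $k/2$ large children. A vertex which is large, huge or hot stays so.

Painter colours a selected edge blue if, just before its selection,
\begin{itemize}
\item one end is large, but neither huge nor hot, and
\item the other end is small and has no hot parent.
\end{itemize}
The first end becomes the parent. She colours all other edges red.

A vertex has at most $16m$ parents and at most $4mk$ children. The degrees add up to at most $2mk^2$. So at most $k^2/8$ vertices are not small, at most $4mk$ are large and at most $k/2$ are huge. Consequently,
\begin{equation}\label{arcs}
\text{at most $64m^2k$ blue edges have a large child.}
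\end{equation}
Hence there are at most $128m^2\le k/2$ hot vertices, and they have at most $512m^3k\le k^2/8$ children in total.

\begin{lemma}\label{nored}
The red graph does not contain $2k$ vertex-disjoint copies of $K_{1,k}$.
\end{lemma}

\begin{proof}
Otherwise at least $k$ of the centres never become huge or hot. Each of these centres was already large when the last $k/2$ edges of its star were selected. These edges are red, so their other ends were not small or had a hot parent. This gives $k^2/2$ distinct vertices of these two kinds, while there are at most $k^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}(i)]
Take $m=\lfloor\sqrt{\ln k}/8\rfloor$. For $1\le j\le k$, let $F_j$ be obtained from $j$ disjoint copies of $K_{1,\lfloor2k/j\rfloor}$ by attaching $k$ new leaves to every non-central vertex. Then $F_j\in\cF(2k,2k)$. By Lemma \ref{nored} there is no red $F_1$.

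Suppose that the blue graph contains every $F_j$. We count degrees, as is done for universal graphs in \cite{cg}. In a blue $F_j$ all neighbours of the $j$ centres are large. So there are $j$ vertices with at least $2k/j-1-16m$ large children each. Order the vertices by decreasing number of large children and sum over the first $k$ of them. By \eqref{arcs},
$$2k\ln k-k-16mk\le64m^2k,$$
that is, $2\ln k\le(8m+1)^2$. This is false for large $k$. Thus $\rr_u(2k,2k)>mk^2$, and the assertion follows because $\rr_u(t,t)$ is non-decreasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}(ii)]
Take $m=\lfloor k^{1/3}/16\rfloor$. Let $H$ consist of $k$ triangles sharing one vertex $z$, with $k$ new leaves attached to each of the other $2k$ vertices. This graph is outerplanar, it has $n=2k^2+2k+1$ vertices, and $\tau(H)=\Delta(H)=2k$. By Lemma \ref{nored} there is no red $H$.

Suppose there is a blue $H$. As $z$ has at most $16m$ parents, there are $k/2$ triangles $zu_iv_i$ in which both $u_i$ and $v_i$ are children of $z$. Name their vertices so that $u_i$ is a parent of $v_i$, and let $u_1v_1$ be the last of the edges $u_iv_i$ to be selected.

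Just before that round every $u_i$ is large. Every $u_i$ is also already a child of $z$, since it was small when $zu_i$ was selected. Hence $z$ is hot at that moment. The edge $u_1v_1$ is coloured blue, so $v_1$ has no hot parent then. Therefore $zv_1$ is selected later. This is a contradiction, because a hot vertex gets no new children. Thus $\rr(H)>mk^2=\Omega(n^{7/6})$.
\end{proof}

\end{document}
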